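\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Multi-node fluid network with a heavy-tailed random input:
beyond the strong stability case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the stationary buffer contents $Z$ of a $d$-node fluid network
fed by heavy-tailed batches at renewal epochs, and look for the exact
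tail asymptotics of linear combinations $c\cdot Z$. Foss and Miyazawa
found them for two nodes, under a strong stability condition, when each
batch enters one node only. Here $d$ is arbitrary, the coordinates of a
batch may be dependent, and strong stability is not required. In any
direction $c$ that {\it drains} at a positive speed in the fluid limit,
we prove a single-big-jump formula, assuming only that one integrated
tail is subexponential. Among long-tailed distributions this assumption
is also necessary. The result covers all directions under strong
stability, and the total content of every stable network. In other
directions several big jumps may be needed. For regularly varying
batches we identify these jumps and obtain the exact asymptotics, except
for a Lebesgue-null set of critical release rates.
\end{abstract}

\section{Introduction}

In a single queue with subexponential input, a large stationary workload
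is the result of one big jump, and its tail asymptotics are classical
(see, e.g., \cite{Vera,FKZ}). Much less is known about the individual
buffers of a network. The fluid brought by a big jump travels between
the nodes, and the time for which it keeps one buffer large depends on
which other buffers are empty. Several jumps may also combine to
overload a node that none of them can overload alone.

Foss and Miyazawa \cite{FM} studied this problem for a two-node fluid
network. Their main result, Theorem 5.1 of \cite{FM}, gives the exact
asymptotics of $\PP(c_1Z_1+c_2Z_2>x)$ under three assumptions. The
network is {\it strongly stable}, that is, each node copes with its
input even when the other works at full speed. Each batch enters one
node only. The two suitably scaled integrated tails are subexponential
and weakly equivalent. For Poisson arrivals of batches with dependent
coordinates, they found the tail up to constant factors. Our aim is to
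obtain exact asymptotics without these restrictions, for any number of
nodes.

We compare the network with its deterministic fluid limit $\Phi_t(y)$
started from $y$. Let batches distributed as $J$ arrive at rate
$\lambda$. First we take a direction $c$ in which $c\cdot\Phi_t(y)$
decreases at a positive speed until it vanishes. We show that
\[
 \PP(c\cdot Z>x)\sim\lambda\int_0^\infty\PP(c\cdot\Phi_t(J)>x)\,dt
\]
if the integrated tail of the scalar $c\cdot J$ is subexponential, and
we prove a converse (Theorem \ref{thr:one}). Then we turn to arbitrary
directions and regularly varying batches. The tail is now a sum over the
minimal sets of batch types that can jointly overload the observed
nodes, with one big jump for each type in the set (Theorem
\ref{thr:many}). Remark \ref{rem:open} lists the cases that remain open.

The method of a majorant and a typical event, used for Theorem
\ref{thr:one}, is due to Baccelli and Foss \cite{BF} and was also used
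in \cite{FM}. It was applied in \cite{BF,BFL} to the time needed to
empty a network and to waiting times in tandem queues. The
one-dimensional model for our converse is Korshunov's theorem
\cite{Kors}. Lieshout and Mandjes \cite{LM} used transforms to treat a
two-node tandem with regularly varying L\'evy input. Related integral
formulae for multivariate ruin probabilities are in \cite{HLMS,SS}.
Minimal sets of overloading sources were introduced for a single queue
with on-off input by Zwart, Borst and Mandjes \cite{ZBM}. For fluid
networks, the work closest to Theorem \ref{thr:many} is that of Chen,
Blanchet, Rhee and Zwart \cite{CBRZ}. They consider independent
regularly varying compound Poisson inputs and find the tail index from a
knapsack problem. Bazhba, Rhee and Zwart \cite{BRZ} give logarithmic
asymptotics for Weibull-type inputs. Both papers deal with a time
horizon proportional to the level, whereas we deal with the stationary
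distribution. What makes this possible are the bounds of Section
\ref{sect:tools}, which control the whole past of the input.

Section \ref{sect:model} describes the network and Section
\ref{sect:tools} gives three sample-path bounds. The two theorems are
proved in Sections \ref{sect:one} and \ref{sect:many}. The Appendix
treats the pure fluid model and collects the facts on heavy tails that
we use.

\section{Multi-node network with compound input}
\label{sect:model}

Inequalities between vectors are coordinatewise, $|y|=\sum_i|y_i|$, and
$\one$ is the vector of ones. We write $f\sim g$ if $f(x)/g(x)\to1$ as
$x\to\infty$, and $f\asymp g$ if $f=O(g)$ and $g=O(f)$.

Node $i\in\{1,\dots,d\}$ has an infinite buffer and release rate
$\mu_i>0$, and sends a fraction $p_{ij}$ of its output to node $j$. The
matrix $P=(p_{ij})$ is substochastic, $p_{ii}=0$ and $P^n\to0$. Put
$R=I-P^{\mathsf T}$, so that $R^{-1}=\sum_{n\ge0}(P^{\mathsf T})^n\ge I$.
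Throughout, we assume that
\begin{itemize}
\item[(A1)] the arrival epochs form a stationary renewal process on
$\RR$ with positive inter-arrival times of finite mean $a=1/\lambda$.
The batches are independent of the epochs, and are i.i.d.\ copies of a
vector $J\in\RR_+^d$ with $\EE|J|<\infty$.
\end{itemize}
The epochs before time $0$ are $-T_1>-T_2>\cdots$, and $J^{(n)}$ is the
batch arriving at $-T_n$. Let $\alpha=\lambda\EE J$ and
$\Delta=R\mu-\alpha$. We always assume the stability condition
\begin{equation}\label{stab}
 D:=R^{-1}\Delta=\mu-R^{-1}\alpha>0 .
\end{equation}
Strong stability is the stronger condition $\Delta>0$.

Let $\Lambda(s,t]$ be the sum of the batches arriving in $(s,t]$, and
let $X(s,t]=\Lambda(s,t]-(t-s)R\mu$ be the net input. The contents solve
\begin{equation}\label{refl}
 Z(t)=Z(s)+X(s,t]+RY(s,t]\ge0,\qquad t\ge s,
\end{equation}
where the regulator $Y$ is nondecreasing and $Y_i$ increases only when
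$Z_i=0$. The solution exists and is unique for any c\`adl\`ag net input
and any matrix $R$ of the above form. It has the following properties;
see \cite[Section 14.2]{Whitt} for (R1) and (R2), and \cite{KW} for
(R3). In (R2) and (R3), primes refer to a second solution.
\begin{itemize}
\item[(R1)] If $Y'$ is nondecreasing, $Y'(s)=0$ and
$Z(s)+X(s,\cdot]+RY'\ge0$, then $Y(s,\cdot]\le Y'$.
\item[(R2)] There is $K$, depending only on $R$, such that
\[
 |Z(t)-Z'(t)|\le K\Big(|Z(s)-Z'(s)|
 +\sup_{s\le v\le t}|X(s,v]-X'(s,v]|\Big).
\]
\item[(R3)] If $Z(s)\le Z'(s)$ and $X'-X$ is nondecreasing, then
$Z\le Z'$ and $Y-Y'$ is nondecreasing on $[s,\infty)$.
\end{itemize}
An empty network without input has regulator $\mu(t-s)$. Hence (R3)
gives $0\le Y(s,t]\le\mu(t-s)$, and then
\begin{equation}\label{crude}
 Z(t)\ge Z(s)+\Lambda(s,t]-\mu(t-s).
\end{equation}

Start the network empty at time $-u$. By (R3), its contents at time $t$
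increase with $u$. The limit $Z(t)$ as $u\to\infty$ is finite and
stationary \cite{KW,Kella}, and it solves \eqref{refl} by (R2). We write
$Z=Z(0)$ and study $\PP(c\cdot Z>x)$ for a {\it directional vector} $c$,
that is, $c\ge0$ and $|c|=1$.

The {\it pure fluid model} $\Phi_t(y)$ is the solution of \eqref{refl}
with initial state $y$ and net input $-\Delta t$. It is a semigroup, is
continuous in $(t,y)$, and satisfies $\Phi_{rt}(ry)=r\Phi_t(y)$ for
$r>0$ and $\Phi_t(y)\ge y-Dt$ (see Appendix \ref{app:fluid}). We call
$c$ {\it draining} if, for some $\kappa>0$,
\begin{equation}\label{drain}
 c\cdot\Phi_t(y)\le(c\cdot y-\kappa t)^+
 \qquad\text{for all }y\in\RR_+^d,\ t\ge0 .
\end{equation}
The following lemma is proved in Appendix \ref{app:fluid}.

\begin{lemma}\label{lem:drain}
The direction $c$ is draining in each of the following cases.

(a) $\Delta_i>0$ for every $i$ with $c_i>0$. In particular, every
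direction is draining under strong stability.

(b) $c\ge Pc$. In particular, $c=\one/d$ is draining in every stable
network.

(c) $d=2$ and $c\cdot\Delta>0$. For $d=2$ this condition is also
necessary.
\end{lemma}

\section{Sample-path approach: Basic tools}
\label{sect:tools}

Property (R2) is useful only on a bounded time interval. Our first lemma
shows that, in a draining direction, a perturbation that grows slowly
into the past costs only a constant and a small loss of draining speed.

\begin{lemma}\label{lem:perturb}
Let \eqref{drain} hold, and let $u,C,\eps>0$. Let $Z$ solve \eqref{refl}
on $[-u,0]$ with net input
\[
 -\Delta(t-s)+B(s,t]+W(t)-W(s),
\]
where $B$ consists of finitely many nonnegative jumps, and $W$ is
c\`adl\`ag with $|W(-s)-W(0)|\le C+\eps s$ for $0\le s\le u$. Then, with
$\kappa'=\kappa-16K\eps$,
\[
 c\cdot Z(0)\le16KC+\max\Big\{c\cdot Z(-u)+c\cdot B(-u,0]-\kappa'u,\
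 \sup_{0\le v\le u}\big(c\cdot B(-v,0]-\kappa'v\big)\Big\}.
\]
\end{lemma}

\begin{proof}
Let $s_0=0$ and $s_j=\min(u,2^{j-1}C/\eps)$ for $j\ge1$, and let $r$ be
the first index with $s_r=u$. On the block $[-s_j,-s_{j-1}]$ the
oscillation of $W$ is at most $2(C+\eps s_j)\le2^{j+1}C$. By (R2),
deleting $W$ on this block changes $c\cdot Z(-s_{j-1})$ by at most
$e_j=2^{j+1}KC$.

Without $W$, the contents follow $\Phi$ between the jumps of $B$. By
\eqref{drain}, $c\cdot Z$ is then bounded by the workload of a single
queue with the same initial value, input $c\cdot B$ and release rate
$\kappa$. Put $f(v)=c\cdot B(-v,0]-\kappa v$ and
$q_j=c\cdot Z(-s_j)+f(s_j)$. The usual formula for that workload gives
\[
 q_{j-1}\le e_j+\max\Big\{q_j,\ \sup_{s_{j-1}\le v\le s_j}f(v)\Big\},
 \qquad 1\le j\le r .
\]
Iterate this inequality, starting from $q_0=c\cdot Z(0)$. The claim
follows because, for $j\le r$ and $v\ge s_{j-1}$,
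\[
 e_1+\dots+e_j\le2^{j+2}KC\le16K(C+\eps s_{j-1})\le16K(C+\eps v).
 \qedhere
\]
\end{proof}

We use this to construct a one-dimensional majorant. Its light-tailed
part has to be independent of the big jumps, since a general
subexponential tail is not stable under dependent light-tailed
perturbations.

\begin{lemma}[Stable majorant]\label{lem:major}
Let $c$ be draining. There are $L,b>0$ such that the variables
$\eta_n=c\cdot J^{(n)}1(|J^{(n)}|>L)$ satisfy $\EE\eta_1<b$ and, on an
enlarged probability space,
\[
 c\cdot Z\le M+\Theta\quad\text{a.s.},\qquad
 M=\sup_{n\ge0}\sum_{k=1}^n(\eta_k-b),
\]
where $\Theta\ge0$ is light-tailed and independent of $\{\eta_n\}$.
\end{lemma}

\begin{proof}
Define $\eps$ by $16K(d+1)\eps=\kappa/2$, and let $b=\kappa a/4$. Take
$L$ so large that $\EE\eta_1<b$ and
$\lambda\EE(J\mid|J|\le L)\le\alpha+\eps\one/2$. Let
$B^{(n)}=J^{(n)}1(|J^{(n)}|>L)$. Let $\tilde J^{(n)}=J^{(n)}$ if
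$|J^{(n)}|\le L$, and otherwise draw $\tilde J^{(n)}$ independently from
the law of $J$ given $|J|\le L$. The $\tilde J^{(n)}$ are i.i.d.,
bounded and independent of $\{B^{(n)}\}$, and
$J^{(n)}\le B^{(n)}+\tilde J^{(n)}$. Denote the corresponding compound
inputs by $B$ and $\tilde\Lambda$, and put
\[
 V_i(t)=\sup_{s\le t}\big(\tilde\Lambda_i(s,t]-(\alpha_i+\eps)(t-s)\big),
 \qquad C'=\sup_{s\ge0}\big(|V(-s)|-\eps s\big).
\]
By Property 3 in Appendix \ref{app:tail}, $|V(0)|$ is light-tailed. The
process $V$ is stationary, and $|V(-s)|\le|V(-k)|+|\alpha|+d\eps$ for
$k\le s\le k+1$. Hence
\[
 \PP(C'>x+|\alpha|+d\eps)\le\sum_{k\ge0}\PP(|V(0)|>x+\eps k),
\]
and $C'$ is light-tailed too.

Let $W(t)=V(t)+\eps t\one$. Since
$V(t)-V(s)\ge\tilde\Lambda(s,t]-(\alpha+\eps\one)(t-s)$, we have
\[
 X(s,t]\le-\Delta(t-s)+B(s,t]+W(t)-W(s),\qquad s\le t\le0 .
\]
Also $|W(-s)-W(0)|\le2C'+1+(d+1)\eps s$. Start the network empty at
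$-u$, apply (R3) and Lemma \ref{lem:perturb}, and let $u\to\infty$. With
$T_0=0$, this gives
\[
 c\cdot Z\le16K(2C'+1)
 +\sup_{n\ge0}\Big(\sum_{k=1}^n\eta_k-\frac\kappa2T_n\Big)\le M+\Theta,
\]
where $\Theta=16K(2C'+1)+\frac\kappa2\sup_{n\ge0}(an/2-T_n)$. The last
supremum is light-tailed by Property 3. Finally, $\Theta$ is a function
of the epochs and of $\{\tilde J^{(n)}\}$ only.
\end{proof}

The third bound applies in every direction. Suppose that the nodes of a
set $N$ have an unlimited supply of fluid. The total inflow rates
$\gamma=\gamma^N$ then solve the traffic equations (cf.\ \cite{GM})
\begin{equation}\label{traffic}
 \gamma_i=\alpha_i+\sum_jp_{ji}o_j,\qquad
 o_j=\begin{cases}\mu_j,&j\in N,\\
 \min(\gamma_j,\mu_j),&j\notin N.\end{cases}
\end{equation}
The right-hand side is monotone in $\gamma$ and in $N$, and one of its
iterates is a contraction since $P^n\to0$. So $\gamma^N$ exists, is
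unique and increases with $N$. The set of {\it underloaded} nodes
\[
 \cU(N)=\{i\notin N:\gamma_i^N<\mu_i\}
\]
decreases with $N$, and $\cU(\emptyset)$ contains all nodes by
\eqref{stab}. The next lemma bounds the contents of the underloaded
nodes, whatever the input to the other nodes. The comparison of
$R^{-1}Z$ with parallel queues in its proof comes from the stability
theory of these networks \cite{KW}.

\begin{lemma}[Saturation bound]\label{lem:sat}
There are $\eps_0,K_0>0$, depending only on $\alpha,\mu,P$, with the
following property. For every $N$ and every nondecreasing input path
$\Lambda$, the network started empty at time $-u$ satisfies
\[
 \max_{i\in\cU(N)}Z_i(0)\le K_0\max_{i\in\cU(N)}\
 \sup_{0\le s\le u}\big(\Lambda_i(-s,0]-(\alpha_i+\eps_0)s\big).
\]
\end{lemma}

\begin{proof}
Let $\cU=\cU(N)$ be nonempty, and let hats denote restriction to $\cU$.
In \eqref{traffic} we have $o_j=\gamma_j$ for $j\in\cU$ and $o_j=\mu_j$
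otherwise. Thus, for $i\in\cU$,
\[
 \Delta_i=(\mu_i-\gamma_i)-\sum_{j\in\cU}p_{ji}(\mu_j-\gamma_j),
\]
that is, $\hat R^{-1}\hat\Delta=\hat\mu-\hat\gamma>0$. Choose $\eps_0$
so that $\hat R^{-1}(\hat\Delta-\eps_0\one)\ge0$ for all $N$.

The process $\hat Z$ solves \eqref{refl} with matrix $\hat R$ and net
input $X_i-\sum_{j\notin\cU}p_{ji}Y_j$, $i\in\cU$. By (R3),
$\hat Z\le Z^*$, where $(Z^*,Y^*)$ is the solution with matrix $\hat R$
and net input $\hat X$. For $i\in\cU$, let $Q_i$ be the workload of a
single queue, empty at $-u$, with input $\Lambda_i$ and release rate
$\alpha_i+\eps_0$. Let $\ell_i$ be its regulator. Then
\[
 Q(t)=\hat X(-u,t]+\hat RY'(t)\ge0,\qquad
 Y'(t)=\hat R^{-1}\big((\hat\Delta-\eps_0\one)(t+u)+\ell(t)\big),
\]
and $Y'$ is nondecreasing. By (R1), $Y^*\le Y'$. Therefore
$Z^*\le\hat R^{-1}Z^*\le\hat R^{-1}Q$. Since $Q_i(0)$ is the supremum in
the statement and there are finitely many sets $N$, the lemma follows.
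\end{proof}

\section{Sample-path approach: Draining directions}
\label{sect:one}

Let $\xi=c\cdot J$ and $\xi_n=c\cdot J^{(n)}$. For $x\ge0$ put
\[
 G(x)=\EE(\xi-x)^+,\qquad
 H(x)=\lambda\int_0^\infty\PP(c\cdot\Phi_t(J)>x)\,dt .
\]
The integrated tail distribution $F_c^I$ of $\xi$ is given by
$\ol F{}_c^I(x)=G(x)/G(0)$. Similarly, $F_i^I$ denotes the integrated
tail distribution of the coordinate $J_i$.

\begin{theorem}\label{thr:one}
Assume (A1) and \eqref{stab}. Let $c$ be draining and let $F_c^I$ be
long-tailed. Then $\liminf_{x\to\infty}\PP(c\cdot Z>x)/H(x)\ge1$.
Furthermore,
\begin{equation}\label{main1}
 \PP(c\cdot Z>x)\sim H(x)
\end{equation}
holds if and only if $F_c^I$ is subexponential.
\end{theorem}

\begin{proof}
By \eqref{drain} and the semigroup property, $c\cdot\Phi_t(y)$ is
nonincreasing in $t$, and falls at speed at least $\kappa$ while it is
positive. It is also at least $c\cdot y-(c\cdot D)t$. Considering the
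time it spends above $x$, and in $(x-v,x]$ for $0\le v\le x$, we get
\begin{equation}\label{HG}
 \frac{\lambda G(x)}{c\cdot D}\le H(x)\le\frac{\lambda G(x)}\kappa,
 \qquad
 0\le H(x-v)-H(x)\le\frac\lambda\kappa\big(G(x-v)-G(x)\big).
\end{equation}
Hence $H\asymp G$, and $H(x-v)\sim H(x)$ for each fixed $v$.

Fix $\delta\in(0,1)$ and $0<\eps<\kappa/(32K)$, and put
$\eps'=6K\eps/\kappa<1$. For a constant $C$, let $\cG_n$ be the event
that
\[
 T_n\le(a+\eps)n+C,\qquad|Z(-T_n-)|\le C,\qquad
 |\Lambda(-s,0]-\alpha s|\le C+\eps s\ \text{ for }0\le s\le T_n .
\]
This event is independent of $J^{(n)}$. The law of $Z(-T_n-)$ does not
depend on $n$. So, by the strong law of large numbers, we may choose $C$
with $\PP(\cG_n)\ge1-\delta$ for all $n\ge1$. On $\cG_n$, (R2) gives
\begin{equation}\label{track}
 |Z(-s)-\Phi_{T_n-s}(J^{(n)})|\le3K(C+\eps T_n),\qquad0\le s\le T_n .
\end{equation}

\smallskip\noindent{\bf Lower bound.}
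Let $a'=(1+\eps')(a+\eps)$ and $C'=(1+\eps')C+3KC/\kappa$, and define
\[
 A_n=\cG_n\cap\{c\cdot\Phi_{a'n+C'}(J^{(n)})>x\},\qquad
 A=\bigcup_{n\ge1}A_n .
\]
On $\cG_n$ we have $a'n+C'\ge T_n+3K(C+\eps T_n)/\kappa$. So on $A_n$,
\eqref{drain} gives $c\cdot\Phi_{T_n}(J^{(n)})>x+3K(C+\eps T_n)$, and
\eqref{track} gives $c\cdot Z>x$. Also
$A_n\subset\{\xi_n>x+\kappa an\}$. By monotonicity in $t$,
\[
 \sum_{n\ge1}\PP(A_n)\ge\frac{1-\delta}{a'}\int_{a'+C'}^\infty
 \PP(c\cdot\Phi_t(J)>x)\,dt
 \ge(1-\delta)\frac a{a'}H(x)-O(\PP(\xi>x)).
\]
Property 4 in Appendix \ref{app:tail} now yields
\begin{equation}\label{LB}
 \PP(c\cdot Z>x)\ge\PP(A)\ge\big((1-\delta)a/a'+o(1)\big)H(x).
\end{equation}
Letting $\eps,\delta\to0$ proves the first assertion.

\smallskip\noindent{\bf Upper bound.}
Assume that $F_c^I$ is subexponential.

({\it 1st Step}) Take $M$ and $\Theta$ from Lemma \ref{lem:major}, and
let $g=b-\EE\eta_1$, which does not depend on $\eps$ or $\delta$. Since
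$\xi\le|J|$, we have $\EE(\eta_1-x)^+=G(x)$ for $x>L$. By Lemma
\ref{lem:rw} and Properties 1 and 2,
$\PP(M+\Theta>x)\sim\PP(M>x)\sim G(x)/g$. Consequently
\[
 \PP(c\cdot Z>x,\ M\le x)\le\PP(M+\Theta>x)-\PP(M>x)=o(G(x)).
\]
By Lemma \ref{lem:rw} again, the event $\{M>x\}$ forces
$\xi_n\ge\eta_n>x+gn$ for some $n$, up to probability $o(G(x))$.
Splitting according to whether $\cG_n$ occurs, we obtain
\begin{equation}\label{typical}
 \PP(c\cdot Z>x)\le\sum_{n\ge1}\PP(c\cdot Z>x,\ \cG_n)
 +\frac\delta gG(x)+o(G(x)).
\end{equation}

({\it 2nd Step}) On $\cG_n$, apply Lemma \ref{lem:perturb} with
$u=\eps'T_n$, $B=0$ and $W(t)=-\Lambda(t,0]-\alpha t$. Here
$\kappa'\ge\kappa/2$ and $\kappa u/2=3K\eps T_n$. Using \eqref{track}
with $s=u$, we get
\[
 c\cdot Z\le16KC+\big(c\cdot Z(-u)-3K\eps T_n\big)^+
 \le19KC+c\cdot\Phi_{(1-\eps')T_n}(J^{(n)}).
\]
The epochs are stationary and independent of the batches. By Campbell's
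formula, the sum in \eqref{typical} is therefore at most
\[
 \lambda\int_0^\infty\PP\big(c\cdot\Phi_{(1-\eps')t}(J)>x-19KC\big)\,dt
 =\frac{H(x-19KC)}{1-\eps'} .
\]
Use \eqref{HG}, let $x\to\infty$, and then let $\eps,\delta\to0$. This
proves \eqref{main1}.

\smallskip\noindent{\bf Necessity.}
Assume \eqref{main1}. By \eqref{LB}, single jumps already account for
the whole tail, and we show that this leaves no room for pairs of jumps.
Let $\sigma=2a\,(c\cdot\mu)$ and
$\zeta_n=\xi_n-2\sigma\lceil n/2\rceil$. Let $U_1$ and $U_2$ be the
suprema of $\zeta_n$ over odd and even $n$, respectively. They are
i.i.d., and $\PP(U_1>x)\sim G(x)/(2\sigma)$ by Property 4. Choose $C_0$
so that the event
\[
 \mathcal T=\{(c\cdot\mu)T_n\le C_0+\sigma n\text{ for all }n\}
\]
has probability at least $1/2$. For $h>0$, put
\[
 A'=\mathcal T\cap\{U_1>h,\ U_2>h,\ U_1+U_2>x+C_0\},\qquad
 p(h)=\PP(\max(U_1,U_2)>h).
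\]
On $A'$ there are $k<n$ with $\zeta_k,\zeta_n>h$ and
$\zeta_k+\zeta_n>x+C_0$. Then \eqref{crude} gives
$c\cdot Z\ge\xi_k+\xi_n-(c\cdot\mu)T_n>x$. Moreover,
\[
 \PP(A\cap A')\le\sum_{n\ge1}
 \PP\Big(\xi_n>x+\kappa an,\ \sup_{k\ne n}\zeta_k>h\Big)
 \le\frac{p(h)}{\kappa a}G(x).
\]
Now $\PP(A')\le\PP(c\cdot Z>x)-\PP(A)+\PP(A\cap A')$, and $A'$ does not
depend on $\eps$ or $\delta$. So \eqref{main1}, \eqref{HG} and
\eqref{LB} give $\limsup\PP(A')/G(x)\le p(h)/(\kappa a)$. Since
$\mathcal T$ is independent of the batches and $G$ is long-tailed,
\[
 \limsup_{x\to\infty}\frac{\PP(U_1>h,\ U_2>h,\ U_1+U_2>x)}{G(x)}
 \le\frac{2p(h)}{\kappa a}.
\]
For $x>h$, $\PP(U_1^++U_2^+>x)$ is at most $2\PP(U_1>x-h)$ plus the
probability in the numerator. Letting $h\to\infty$, we get
$\limsup\PP(U_1^++U_2^+>x)/\PP(U_1^+>x)\le2$. The lower limit is always
at least $2$. Hence $U_1^+$ is subexponential, and so is $F_c^I$ by
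Property 1.
\end{proof}

Let $\theta_i=D_i/(R^{-1})_{ii}>0$. For $d=2$ we have
$\theta_1=\Delta_1+p_{21}\Delta_2$ and
$\theta_2=\Delta_2+p_{12}\Delta_1$. We say that the jumps are
{\it one-dimensional} if $J$ has at most one nonzero coordinate a.s.
Substituting \eqref{fl1} and \eqref{fl2} into $H$ gives the following
formulae.

\begin{corollary}\label{cor:one}
(a) Let $\Delta>0$, let the jumps be one-dimensional, and let $F_c^I$ be
subexponential. Then
\[
 \PP(c\cdot Z>x)\sim\sum_{i:\,c_i\alpha_i>0}
 \frac{\alpha_i}{\theta_i}\,\ol F{}_i^I(x/c_i).
\]
(b) Let $d=2$ and $\Delta_1>0$, and let $F_1^I$ be subexponential. Then,
whatever the joint law of $(J_1,J_2)$ and the sign of $\Delta_2$,
\[
 \PP(Z_1>x)\sim\lambda\,\EE\min\Big\{\frac{(J_1-x)^+}{\Delta_1},\
 \frac{(J_1+p_{21}J_2-x)^+}{\Delta_1+p_{21}\Delta_2}\Big\}.
\]
\end{corollary}

\begin{remark}
Part (a) with $d=2$ contains Theorem 5.1 of \cite{FM}. Indeed,
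$\ol F{}_c^I(x)$ is a positive combination of the tails
$\ol F{}_i^I(x/c_i)$, so it is subexponential under the assumptions of
that theorem, by Property 1. Part (b) shows that dependence changes the
answer. When $\Delta_2>0$, the tail of $Z_1$ is equivalent to
$\alpha_1\ol F{}_1^I(x)/\theta_1$ for one-dimensional jumps, but to
$\alpha_1\ol F{}_1^I(x)/\Delta_1$ if $J_2\ge J_1\Delta_2/\Delta_1$ a.s.
\end{remark}

\section{Sample-path approach: Arbitrary directions}
\label{sect:many}

We now let $c$ be any directional vector and assume, in addition to (A1)
and \eqref{stab}, that
\begin{itemize}
\item[(A2)] each batch independently has type $k\in\{0,1,\dots,m\}$ with
probability $q_k$. A batch of type $0$ has all moments finite. For
$k\ge1$ we have $q_k>0$, and a batch of type $k$ has law $\Pi_k$ and
vanishes outside a set $N_k$ of nodes. The tail
$\ol\Pi_k(x)=\Pi_k(|y|>x)$ is regularly varying with index
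$-\beta_k<-1$. There is a measure $\nu_k$ on $\RR_+^d\setminus\{0\}$
such that $\Pi_k(x\,\cdot)/\ol\Pi_k(x)\to\nu_k$ weakly on $\{|y|>r\}$
for every $r>0$. This measure gives positive mass to the vectors that
are positive at all nodes of $N_k$.
\end{itemize}
Then $\nu_k(r\,\cdot)=r^{-\beta_k}\nu_k$ and
$\nu_k(|y|>r)=r^{-\beta_k}$. One-dimensional regularly varying jumps
correspond to $N_k=\{k\}$. Put $\lambda_k=\lambda q_k$.

For $S\subset\{1,\dots,m\}$, let $N_S=\bigcup_{k\in S}N_k$. We call $S$
{\it safe} if $\{i:c_i>0\}\subset\cU(N_S)$. The empty set is safe, and
so is any subset of a safe set. Let $\cM$ be the family of minimal
unsafe sets. An unsafe set $S$ is {\it overloading} if some $i$ with
$c_i>0$ satisfies $i\in N_S$ or $\gamma_i^{N_S}>\mu_i$. Otherwise it is
{\it critical}.

Given $t_k>0$ and $y^k\in\RR_+^d$ for $k\in S$, run the pure fluid model
from the empty state and add $y^k$ to its contents at time $-t_k$. Let
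$\phi_S(t,y)$ be the inner product of $c$ with the contents at time $0$.
For each ordering of the $t_k$, the contents are a composition of maps
$\Phi$ and translations. So $\phi_S$ is continuous, and
$\phi_S(rt,ry)=r\phi_S(t,y)$. Define
\[
 \nu_S(dt,dy)=\prod_{k\in S}dt_k\,\nu_k(dy^k),\qquad
 C_S=\nu_S(\phi_S>1),\qquad
 h_S(x)=\prod_{k\in S}\lambda_kx\,\ol\Pi_k(x).
\]

\begin{theorem}\label{thr:many}
Assume (A1), (A2) and \eqref{stab}. If $\cM$ is empty, then $c\cdot Z$
has all moments finite. Otherwise
\begin{equation}\label{main2}
 \PP(c\cdot Z>x)=\sum_{S\in\cM}\big(C_S+o(1)\big)h_S(x),
\end{equation}
where each $C_S$ is finite, and $C_S>0$ if and only if $S$ is
overloading. In particular, suppose that no set attaining
$\beta^*=\min_{S\in\cM}\sum_{k\in S}(\beta_k-1)$ is critical. Then
$\PP(c\cdot Z>x)\sim\sum_{S\in\cM}C_Sh_S(x)$, and this tail is regularly
varying with index $-\beta^*$.
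\end{theorem}

\begin{proof}
({\it 1st Step: the types that must contribute.})
Take $\eps_0,K_0$ from Lemma \ref{lem:sat}, and put
$b=\eps_0/(2\lambda)$ and $\delta=1/((m+1)K_0)$. For $k\ge1$, let
$J^{(k,l)}$ be the $l$th batch of type $k$, counted backwards from time
$0$, and let $-T_{k,l}$ be its epoch. These batches are mutually
independent, and independent of the epochs and types. Choose $L$ so
large that the variables $\eta_{k,l}=|J^{(k,l)}|1(|J^{(k,l)}|>L)$
satisfy $g_k:=b-\EE\eta_{k,1}>0$ for all $k$. The suprema
\[
 M_k=\sup_{n\ge0}\sum_{l=1}^n(\eta_{k,l}-b),\qquad1\le k\le m,
\]
are independent. By Lemma \ref{lem:rw} and Karamata's theorem,
$\PP(M_k>\delta x)\asymp x\ol\Pi_k(x)$.

Form a new input $\Lambda'$ by deleting the batches of types $k\ge1$
whose norm exceeds $L$, and adding $b\one$ at every arrival epoch. Its
batches have all moments finite, and its rate is at most
$\alpha+\eps_0\one/2$. By Property 3,
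\[
 \Theta=\max_i\sup_{s\ge0}\big(\Lambda_i'(-s,0]-(\alpha_i+\eps_0)s\big)
\]
has all moments finite. A node $i\notin N_S$ receives no exogenous input
of the types in $S$, so
$\Lambda_i(-s,0]\le\Lambda_i'(-s,0]+\sum_{k\notin S}M_k$. Lemma
\ref{lem:sat} with $u\to\infty$ now gives
\begin{equation}\label{safe}
 c\cdot Z\le K_0\Big(\Theta+\sum_{k\notin S}M_k\Big)
 \qquad\text{for every safe }S .
\end{equation}
If $\cM$ is empty, take $S=\{1,\dots,m\}$ to get the first assertion.

Otherwise, let $E_S=\{M_k>\delta x\text{ for all }k\in S\}$, so that
$\PP(E_S)\asymp h_S(x)$. If $c\cdot Z>x$ and $\Theta\le\delta x$, then
$\{k:M_k>\delta x\}$ is unsafe by \eqref{safe}, and hence $E_S$ occurs
for some $S\in\cM$. For distinct $S,S'\in\cM$, the union $S\cup S'$ is
strictly larger than $S$, so $\PP(E_S\cap E_{S'})=o(h_S(x))$. Also
$\PP(\Theta>\delta x)=o(h_S(x))$. Therefore
\begin{equation}\label{split}
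 \PP(c\cdot Z>x)=\sum_{S\in\cM}
 \big(\PP(c\cdot Z>x,\ E_S)+o(h_S(x))\big).
\end{equation}
We fix $S\in\cM$ for the rest of the proof.

({\it 2nd Step: one big jump of each type.})
Let $n_k$ be the number of $l\ge1$ with $\eta_{k,l}>\delta x+g_kl$. By
Lemma \ref{lem:rw}, $\EE n_k=O(x\ol\Pi_k(x))$ and
$\EE|1(M_k>\delta x)-n_k|=o(x\ol\Pi_k(x))$. Replacing the factors of
$1(E_S)$ one at a time and using independence, we get
\begin{equation}\label{count}
 \PP(c\cdot Z>x,\ E_S)
 =\EE\Big(1(c\cdot Z>x)\prod_{k\in S}n_k\Big)+o(h_S(x)).
\end{equation}
Let $\nu_{k,x}$ be the image of the product of counting measure on
$\{1,2,\dots\}$ and $\Pi_k$ under the map
$(l,y)\mapsto(l/(\lambda_kx),y/x)$, divided by
$\lambda_kx\ol\Pi_k(x)$. Put
\[
 \cD_k=\{(t,y):t>0,\ |y|>\delta+g_k\lambda_kt\},\qquad
 \cD=\prod_{k\in S}\cD_k .
\]
Let $p_x(t,y)$ be the probability that $c\cdot Z>x$ when, for each
$k\in S$, the batch $J^{(k,l_k)}$ with $l_k=\lceil\lambda_kxt_k\rceil$
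is replaced by $xy^k$. Expand the product in \eqref{count} and condition
on the selected batches. For $\delta x>L$, the expectation there equals
\begin{equation}\label{integral}
 h_S(x)\int_{\cD}p_x(t,y)\prod_{k\in S}\nu_{k,x}(dt_k,dy^k).
\end{equation}

By (A2), $\nu_{k,x}\to dt\,\nu_k(dy)$ weakly on $\cD_k\cap\{t\le T\}$
for every $T$. By Karamata's theorem, the mass of $\cD_k\cap\{t>T\}$
converges to $\int_T^\infty(\delta+g_k\lambda_kt)^{-\beta_k}dt$, which
vanishes as $T\to\infty$. So the product measure in \eqref{integral}
converges weakly on $\cD$ to the restriction of $\nu_S$, and
$\nu_S(\cD)<\infty$.

({\it 3rd Step: the fluid limit.})
Let $(t',y')\to(t,y)\in\cD$ as $x\to\infty$, and make the replacement
that defines $p_x(t',y')$. Fix $T>\max_kt_k$. By the strong law,
$T_{k,l_k}/x\to t_k$ a.s. So, with probability tending to one, the
replacement does not affect $Z(-Tx)$. Each of the quantities
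\[
 |Z(-Tx)|,\qquad|J^{(k,l_k)}|,\qquad
 \sup_{s\le Tx}|\Lambda(-s,0]-\alpha s|
\]
of the original network is $o(x)$ in probability: the first two have
fixed laws, and the last obeys the strong law. By (R2) on $[-Tx,0]$ and
homogeneity, the modified value of $c\cdot Z/x$ differs from
$\phi_S((T_{k,l_k}/x)_{k\in S},y')$ by $o(1)$ in probability. Hence it
converges to $\phi_S(t,y)$ in probability, and
\[
 p_x(t',y')\to1(\phi_S(t,y)>1)\qquad\text{whenever }\phi_S(t,y)\ne1 .
\]
Both $\phi_S$ and $\nu_S$ are homogeneous. So the disjoint sets
$\{\phi_S=r\}$, $r>0$, are either all $\nu_S$-null or all non-null, and
the latter is impossible for a $\sigma$-finite measure. By the extended
continuous mapping theorem \cite[Theorem 5.5]{Bill}, the integral in
\eqref{integral} converges to $\nu_S(\cD\cap\{\phi_S>1\})$.

({\it 4th Step: the constant.})
We may assume that $y^k$ vanishes outside $N_k$, as this holds
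$\nu_k$-a.e. For $k\in S$, the set $S\setminus\{k\}$ is safe. Apply
Lemma \ref{lem:sat} with $N=N_{S\setminus\{k\}}$ to the input that
consists of a continuous flow of rate $\alpha$ and the jumps $y^j$,
$j\in S$. This gives
\[
 \phi_S(t,y)\le K_0\big(|y^k|-\eps_0t_k\big)^+ .
\]
Since $\delta\le1/K_0$ and $g_k\lambda_k\le\eps_0$, it follows that
$\{\phi_S>1\}\subset\cD$ up to a null set. Thus $C_S$ is finite and is
the limit of the integral in \eqref{integral}. With \eqref{split} and
\eqref{count}, this proves \eqref{main2}.

It remains to decide when $C_S>0$. Take $\gamma$ and $o$ from
\eqref{traffic} with $N=N_S$. Start the pure fluid model at time $-T$
from a vector $w$ that vanishes outside $N_S$ and has $w_i>\mu_iT$ on
$N_S$. Direct substitution into \eqref{refl} shows that, after time
$s\le T$, the contents are $w+(\gamma-o)s$ and the regulator is
$(\mu-o)s$. Further jumps at nodes of $N_S$ are simply added to those
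coordinates. So at time $0$, a node $i\notin N_S$ holds
$(\gamma_i-\mu_i)^+T$, and a node $i\in N_S$ holds at least
$w_i-\mu_iT$.

If $S$ is critical, take $T>\max_kt_k$. Then (R3) gives $\phi_S(t,y)=0$,
so $C_S=0$. If $S$ is overloading, take all $t_k$ equal to a large $T$.
Take $y^k$ in the support of $\nu_k$ and positive on $N_k$. The support
is a cone, so we can scale the $y^k$ up until $\phi_S(t,y)>1$. By
continuity this inequality persists in a neighbourhood, which has
positive $\nu_S$-measure. Hence $C_S>0$.

The last assertion of the theorem holds because $h_S$ is regularly
varying with index $-\sum_{k\in S}(\beta_k-1)$.
\end{proof}

For two nodes we obtain the tail at a node that violates strong
stability. The second term below extends the tandem asymptotics of
\cite{LM}, for compound input, to feedback and renewal arrivals.

\begin{corollary}\label{cor:two}
Let $d=2$ and $\Delta_1<0$. Let the jumps be one-dimensional, and let
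$J_1$ and $J_2$ have regularly varying tails with indices less than
$-1$. Then
\[
 \PP(Z_1>x)\sim\frac1{\Delta_1+p_{21}\Delta_2}\Big(\alpha_1\ol F{}_1^I(x)
 +p_{21}\alpha_2\,\ol F{}_2^I\big(x\Delta_2/|\Delta_1|\big)\Big).
\]
\end{corollary}

\begin{proof}
Stability implies $p_{21}>0$ and $\Delta_2>0$. Here
$\cM=\{\{1\},\{2\}\}$. After a jump of size $y$ at node 1, the first
fluid buffer exceeds $1$ for a time $(y-1)^+/\theta_1$. After a jump of
size $y$ at node 2, it grows at rate $|\Delta_1|$ for a time
$y/\Delta_2$ and then falls at rate $\theta_1$. So it exceeds $1$ for a
time
\[
 \Big(\frac{y|\Delta_1|}{\Delta_2}-1\Big)^+
 \Big(\frac1{|\Delta_1|}+\frac1{\theta_1}\Big)
 =\frac{p_{21}}{\theta_1}\Big(y-\frac{\Delta_2}{|\Delta_1|}\Big)^+ .
\]
The constants $C_{\{k\}}$ are the integrals of these times against
$\nu_k$. It remains to use Karamata's theorem in the form
$h_{\{k\}}(x)\int(|y|-r)^+\nu_k(dy)\sim\alpha_k\ol F{}_k^I(rx)$.
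\end{proof}

\begin{remark}
The draining condition cannot be dropped from Theorem \ref{thr:one}.
Take three nodes with $p_{13}=p_{23}=1$, no other routing, and
one-dimensional regularly varying jumps at each node. Let
$\alpha_1<\mu_1$, $\alpha_2<\mu_2$ and
\[
 \max(\alpha_1+\mu_2,\ \mu_1+\alpha_2)<\mu_3-\alpha_3<\mu_1+\mu_2 .
\]
For $c=(0,0,1)$ we have $\cM=\{\{3\},\{1,2\}\}$, and both sets are
overloading. If $\beta_3>\beta_1+\beta_2-1$, then
$\PP(Z_3>x)\sim C_{\{1,2\}}h_{\{1,2\}}(x)$. The single-jump expression
$H(x)\asymp h_{\{3\}}(x)$ is smaller by a power of $x$, although
$F_3^I$ is subexponential.
\end{remark}

\begin{remark}\label{rem:open}
A critical set requires $\gamma_i^N=\mu_i$ for some $N$ and $i\notin N$.
Once $\cU(N)$ is fixed, $\gamma_i^N$ is affine in $\mu$. The coefficient
of $\mu_i$ is a return probability of the routing chain, and so is less
than one. Hence, for given input and routing, critical sets occur only
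when $\mu$ lies in a finite union of hyperplanes. For such a set $S$,
\eqref{main2} says only that its contribution is $o(h_S(x))$, and we do
not determine its order. Nor do we treat non-draining directions with
subexponential tails that are not regularly varying.
\end{remark}

\appendix
\section*{Appendix}

\section{Draining in the pure fluid model}
\label{app:fluid}

The semigroup and scaling properties of $\Phi$ follow from uniqueness,
and continuity in $y$, uniformly in $t$, follows from (R2). Write
$z(t)=\Phi_t(y)$ and let $Y$ be its regulator. For $y=0$ we have $z=0$
and $Y(t)=Dt$. So by (R3), for any $y$, the function $w(t)=Dt-Y(t)$ is
nondecreasing. Thus $Y$, $w$ and $z=y-Rw$ are Lipschitz, and
$z(t)\ge y-w(t)\ge y-Dt$. For almost every $t$ and each $i$, one of the
following holds, where dots denote time derivatives:
\begin{equation}\label{alt}
 z_i>0,\ \ \dot Y_i=0,\ \ \dot w_i=D_i;\qquad\text{or}\qquad
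 z_i=0,\ \ \dot z_i=0,\ \ \dot w_i=\sum_jp_{ji}\dot w_j .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:drain}]
It suffices to find $\kappa>0$, independent of $y$, such that
$c\cdot\dot z\le-\kappa$ a.e.\ on $\{c\cdot z>0\}$.

(a) If $z_i>0$, then
$\dot z_i=-\Delta_i-\sum_jp_{ji}\dot Y_j\le-\Delta_i$. So we may take
$\kappa=\min_{i:c_i>0}c_i\Delta_i$.

(b) Put $v=c-Pc\ge0$. Then $c\cdot\dot z=-v\cdot\dot w$ and
$c=\sum_{n\ge0}P^nv$. Suppose that $c_jz_j>0$. Since $c_j>0$, a path of
fewer than $d$ steps with positive routing fractions leads from $j$ to a
node $i$ with $v_i>0$. Let $p_*$ be the smallest positive $p_{kl}$, or
$1$ if there is none. We have $\dot w_j=D_j$, and applying \eqref{alt}
along the path gives $\dot w_i\ge p_*^d\min_kD_k$. As $\dot w\ge0$, we
may take $\kappa=p_*^d\min_kD_k\min_{i:v_i>0}v_i$.

(c) While $z>0$ we have $c\cdot\dot z=-c\cdot\Delta$, which also shows
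necessity. If $z_1>0=z_2$, then \eqref{alt} gives $\dot Y_2=\Delta_2$
and $\dot z_1=-\theta_1$. So $c\cdot\dot z=-c_1\theta_1$, and $c_1>0$
when $c\cdot z>0$. The case $z_2>0=z_1$ is symmetric.
\end{proof}

Finally, we derive the two solutions used in Corollary \ref{cor:one}.
Let $\Delta>0$, and let $y$ be supported on node $i$. By the proof of
(a), empty nodes stay empty. While $z_i>0$ we have $Y_i=0$, and the
$i$th coordinate of $R^{-1}z=R^{-1}y-Dt+Y$ gives
\begin{equation}\label{fl1}
 z_i(t)=(y_i-\theta_it)^+,\qquad z_j(t)=0\quad(j\ne i).
\end{equation}
Next, let $d=2$ and $\Delta_1>0$, and let $y$ be arbitrary. Until $z_1$
vanishes we have $Y_1=0$ and $Y_2(t)=(\Delta_2t-y_2)^+$. Afterwards
$z_1$ stays at zero. Hence
\begin{equation}\label{fl2}
 z_1(t)=\big(\min\{y_1-\Delta_1t,\ y_1+p_{21}y_2-\theta_1t\}\big)^+ ,
\end{equation}
in agreement with Appendix A of \cite{FM} when $\Delta_2>0$.

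\section{Facts on heavy-tailed distributions}
\label{app:tail}

{\it Definitions.} A distribution $F$ on $\RR_+$ with unbounded support
is {\it long-tailed} if $\ol F(x+1)\sim\ol F(x)$, and
{\it subexponential} if $\ol{F*F}(x)\sim2\ol F(x)$. A nonnegative
variable is {\it light-tailed} if it has a finite exponential moment.

\smallskip\noindent{\it Properties.} For 1 and 2, see
\cite[Chapter 3]{FKZ}.
\begin{enumerate}
\item Regularly varying tails are subexponential, and subexponential
distributions are long-tailed. If $F$ is subexponential, $F'$ is
long-tailed and $\ol{F'}\asymp\ol F$, then $F'$ is subexponential.
\item If $M$ is subexponential and $\Theta\ge0$ is light-tailed and
independent of $M$, then $\PP(M+\Theta>x)\sim\PP(M>x)$.
\item Consider the supremum of a random walk with negative drift. It is
light-tailed if the increments are bounded above (Lundberg's
inequality). It has all moments finite if the positive part of an
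increment does \cite{KiWo}. We apply this to sums over arrivals by
setting the first arrival aside and using $T_n\ge T_n-T_1$.
\item Let $\eta_n\ge0$ be i.i.d., let $G(x)=\EE(\eta_1-x)^+$ satisfy
$G(x+1)\sim G(x)$, and let $g>0$ and $C\ge0$. Then
$\PP(\eta_1>x)\le G(x-1)-G(x)=o(G(x))$. Comparison with an integral
gives
\[
 \frac{G(x)}g\ge\sum_{n\ge1}\PP(\eta_n>x+C+gn)\sim\frac{G(x)}g .
\]
By Bonferroni's inequality, any events $A_n\subset\{\eta_n>x+gn\}$
satisfy $\PP(\bigcup_nA_n)=\sum_n\PP(A_n)+O(G(x)^2)$.
\end{enumerate}

The last lemma is a known form of the single-big-jump principle (cf.\
\cite[Corollary 5]{BF}). We include the short derivation of the version
we need.

\begin{lemma}\label{lem:rw}
In the setting of Property 4, let $G/G(0)$ be a subexponential tail and
let $g=b-\EE\eta_1>0$. Put $M=\sup_{n\ge0}\sum_{k=1}^n(\eta_k-b)$, and
let $n(x)$ be the number of $n\ge1$ with $\eta_n>x+gn$. Then
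\[
 \PP(M>x)\sim\EE n(x)\sim G(x)/g,\qquad\EE|1(M>x)-n(x)|=o(G(x)).
\]
\end{lemma}

\begin{proof}
The relation $\PP(M>x)\sim G(x)/g$ is Veraverbeke's theorem \cite{Vera},
and $\EE n(x)\sim G(x)/g$ is Property 4. Given $\eps>0$, the strong law
provides $C\ge0$ such that each event
$\{\sum_{k<n}(\eta_k-b)\ge b-C-(g+\eps)n\}$ has probability at least
$1-\eps$. Its intersection with the independent event
$\{\eta_n>x+C+(g+\eps)n\}$ implies both $M>x$ and $n(x)\ge1$. By
Property 4,
\[
 \PP(M>x,\ n(x)\ge1)\ge(1-\eps+o(1))\,G(x)/(g+\eps).
\]
The result follows from the identity
\[
 \EE|1(M>x)-n(x)|=\PP(M>x)+\EE n(x)-2\PP(M>x,\ n(x)\ge1).\qedhere
\]
\end{proof}

\end{document}
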